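# Isoenergetic approach to the elimination of the perigee at any order

Claude

*Autonomous unpublished manuscript*

**Abstract** Closed-form solutions to the main problem of Artificial Satellite Theory are commonly built from three Lie transformations: the elimination of the parallax, the elimination of the perigee, and a Delaunay normalization. It is shown here that much shorter series are obtained by transforming the energy manifold instead of the Hamiltonian. The algorithm is proved to remain in closed form at every order, and it needs no Delaunay normalization. The generating function of the elimination of the perigee has at most $n(n+1)(4n-1)/3$ terms of order $n$. This gives at most 160 terms through the fourth order, against 639 in the Delaunay variables approach, while the complete short-period elimination takes no more terms than the elimination of the parallax alone. The power of the critical inclination divisor in the secular terms is bounded at all orders, and the bound is attained infinitely often. Finally, the remainder is estimated uniformly in the eccentricity, and is exponentially small when the truncation order is properly chosen.

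**Keywords** Artificial Satellite Theory · elimination of the perigee · Lie transformations · extended phase space · critical inclination

## 1 Introduction

Artificial Satellite Theory (AST) seeks formulas that describe the motion of an orbiter without step-by-step integration. Its basic model, the *main problem*, keeps only the central attraction and the second zonal harmonic $J_2$. This model is not integrable (Irigoyen and Simó 1993), so its analytical solutions are truncated series in $J_2$ (Brouwer 1959), usually computed by Lie transformations (Deprit 1969).

When expansions in the eccentricity are avoided, the equation of the center enters the generating function, and its integration may call for special functions (Osácar and Palacián 1994). The usual remedy is to apply the elimination of the parallax (Deprit 1981) and the elimination of the perigee (Alfriend and Coffey 1984) before the Delaunay normalization (Deprit 1982). Lara, San-Juan and López-Ochoa (2014) reformulated the elimination of the perigee in Delaunay variables. In this way they reduced its generating function, through the fourth order, from 1993 to 639 terms.

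Other arrangements have been explored. Healy (2000) removed the short-period terms through the sixth order. Lara (2020) completed the normalization to that order with two transformations, eliminating the perigee first, and Lara (2021) gave a second-order solution with a single transformation. In all these theories, the form and size of each order are found by computing it.

The equation of the center can also be avoided in the extended phase space, where a true anomaly becomes a canonical variable (Scheifele 1970; Scheifele and Graf 1974). The closest antecedent of this paper is the second-order theory of that kind by Lara (2022). He found that two auxiliary quantities of order $J_2$ produce spurious terms, which greatly lengthen the long-period elimination. He also noted that they can be dropped from the second-order corrections if the third order is not wanted. They cannot simply be dropped from the generating functions, because their derivatives are not small.

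The aim of the present research is to remove that dependence exactly, and at all orders. The energy manifold is written as a graph over the remaining variables, and a closed equation is derived for the motion of this graph under a Lie transformation. The tools are classical: the isoenergetic reduction (Arnold 1989), Scheifele's anomaly, and products of Lie series (Dragt and Finn 1976). The contribution is the resulting algorithm, together with bounds for its number of terms, divisors and remainder that hold at every order.

The paper is organized as follows. First, the main problem is written on its energy manifold and the short-period terms are removed. Next, the perigee is eliminated, explicitly at the lower orders and by induction at the higher ones. Finally, the secular motion is integrated, checked against published results, and supplied with a remainder estimate. All expressions have been derived by hand, and no numerical tests are reported.

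## 2 Preliminaries: The main problem

Let $r,\theta,\nu$ be the radius, the argument of the latitude and the longitude of the node. Their conjugate momenta are the radial velocity $R$, the angular momentum $G$, and its polar component $H$. The Hamiltonian is

$$\mathcal H=\frac12\Big(R^2+\frac{G^2}{r^2}\Big)-\frac{\mu}{r}+J_2\frac{\mu\alpha^2}{r^3}P_2(s\sin\theta),$$

where $\mu$ is the gravitational parameter, $\alpha$ the equatorial radius, $P_2$ the Legendre polynomial, and $s$ the sine of the inclination. The following abbreviations are used throughout:

$$\epsilon=J_2\frac{\alpha^2\mu^2}{G^4},\quad c=\frac HG,\quad \sigma=s^2=1-c^2,\quad D=4-5\sigma,\quad B=\frac34\sigma,\quad A=B-\frac12 .$$

Note that $\epsilon$ depends on $G$, and that $D=0$ at the critical inclination.

### 2.1 Hamiltonian on the energy manifold

Add the time $t$ and its conjugate momentum $-E$ to the variables. The motion takes place on the manifold $\mathcal H=E$. Any function having this manifold as a regular zero set generates the same trajectories on it, in some fictitious time $\tau$.

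As in Scheifele's elements, define

$$\Gamma=\sqrt{2\mu r+2Er^2-r^2R^2},\qquad \xi=e\cos f=\frac{\Gamma^2}{\mu r}-1,\qquad \zeta=e\sin f=\frac{\Gamma R}{\mu}. \tag{1}$$

It follows that

$$x\equiv e^2=1+2E\Gamma^2/\mu^2. \tag{2}$$

For Keplerian motion $\Gamma=G$, and $e$, $f$ and $g=\theta-f$ are the eccentricity, the true anomaly and the argument of the perigee. These names are kept in the perturbed case.

Let $z=\xi+i\zeta$ and $w=s\exp(i\theta)$. From Eq. (1), $\{r,\Gamma\}=-r^2R/\Gamma$ and $\{R,\Gamma\}=-\mu\xi/\Gamma$. Using also $z\bar z=x$ and $w\bar w=\sigma$, one gets

$$\{z,\Gamma\}=-iz,\quad \{z,\bar z\}=\frac{2i(1-x)}{\Gamma},\quad \{w,G\}=iw,\quad \{w,\bar w\}=\frac{2i(1-\sigma)}{G}. \tag{3}$$

The functions $z,\bar z,\Gamma$ commute with $w,\bar w,G$. From now on these six functions are treated as independent variables, which determine $E$ and $H^2$.

The equation $\mathcal H=E$ reads $\Gamma^2=G^2+2J_2\mu\alpha^2P_2/r$. After eliminating $r$ with Eq. (1), it becomes

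$$(\Gamma/G)^4-(\Gamma/G)^2=2\epsilon U,\qquad U=(1+\xi)(A-B\cos2\theta).$$

On the branch close to $\Gamma=G$, the main problem is therefore given by

$$\mathcal F\equiv G\,(1+K)-\Gamma=0, \tag{4}$$

$$K=\sqrt{\tfrac12+\tfrac12\sqrt{1+8\epsilon U}}-1=\epsilon U-\tfrac52\epsilon^2U^2+\tfrac{21}2\epsilon^3U^3-\dots \tag{5}$$

The series $K=\sum_{n\ge1}\epsilon^nK_n(z,\bar z,w,\bar w)$ is the object to be normalized.

### 2.2 Perturbations by isoenergetic Lie transformations

Functions of $(z,\bar z,w,\bar w,\epsilon)$ may also be written in terms of $(x,f,\sigma,\theta,\epsilon)$. A variable used as a subscript denotes a partial derivative. Define

$$\mathcal L_0=\partial_f+\partial_\theta,\qquad \mathcal D=1-4\epsilon\,\partial_\epsilon+2(1-\sigma)\,\partial_\sigma,\qquad \mathcal E=2(1-x)\,\partial_x .$$

For two such functions $a$ and $b$, Eq. (3) gives

$$\{G-\Gamma,Gb\}=-G\,\mathcal L_0b,\qquad \{Ga,Gb\}=G\Big[(a,b)_1+\frac G\Gamma\,(a,b)_2\Big], \tag{6}$$

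where

$$(a,b)_1=a_\theta\,\mathcal Db-b_\theta\,\mathcal Da,\qquad (a,b)_2=a_f\,\mathcal Eb-b_f\,\mathcal Ea=2i(1-z\bar z)(a_zb_{\bar z}-a_{\bar z}b_z). \tag{7}$$

Likewise, the part of $(a,b)_1$ that comes from $\partial_\sigma$ equals $2i(1-w\bar w)(a_wb_{\bar w}-a_{\bar w}b_w)$. Hence both operations map polynomials to polynomials. The degree of the result, in either $(z,\bar z)$ or $(w,\bar w)$, is at most the sum of the degrees of $a$ and $b$.

Let $b$ be $\epsilon^n$ times a function of $(z,\bar z,w,\bar w)$, and let $\varphi_\lambda$ be the canonical flow generated by $Gb$. It preserves $E$ and $H$, and satisfies

$$\frac{dz}{d\lambda}=2i(1-x)\frac G\Gamma b_{\bar z},\quad \frac{dw}{d\lambda}=i(1-4n)wb+2i(1-\sigma)b_{\bar w},\quad \frac{dG}{d\lambda}=-Gb_\theta,\quad \frac{d\Gamma}{d\lambda}=Gb_f, \tag{8}$$

with the conjugate equations for $\bar z,\bar w$. These equations are unchanged by a common scaling of $G$ and $\Gamma$ at fixed $\epsilon$. The implicit function theorem then gives, for small $\epsilon$,

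$$\mathcal F\circ\varphi_\lambda=u\,\big[G(1+K(\lambda))-\Gamma\big],$$

where $u\neq0$ and $K(\lambda)$ again depends only on $(z,\bar z,w,\bar w,\epsilon)$.

Insert this factorization in the identity $\partial_\lambda(\mathcal F\circ\varphi_\lambda)=\{\mathcal F\circ\varphi_\lambda,Gb\}$, and evaluate on the zero set. There the derivatives of $u$ drop out, $u$ cancels, and $\Gamma/G=1+K$. Thus Eq. (6) yields

$$\boxed{\ \frac{\partial K}{\partial\lambda}=-\mathcal L_0b+(K,b)_1+\frac{(K,b)_2}{1+K}\ } \tag{9}$$

This exact equation takes the place of Deprit's triangle. The ratio $\Gamma/G$, which is the source of the spurious terms, no longer appears.

At each order of $\epsilon$, the right side involves only lower orders of $K$. Hence Eq. (9) is solved by integrating polynomials in $\lambda$, and the new $K$ is the value at $\lambda=1$. One such transformation is applied per order.

Primes on the new variables are omitted. The notation $[a,b]=(a,b)_1+(a,b)_2$ is also used, and $\epsilon\partial_\epsilon$ is replaced by $n$ when $\mathcal D$ acts on a coefficient of order $n$. For example, $\mathcal DA=\frac34D$.

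### 2.3 The main problem Hamiltonian after the short-period elimination

Let $\langle\cdot\rangle$ denote the average over $f$ at fixed $g$. The choice $b=\epsilon^nW_n$ leaves the orders below $n$ unchanged, and replaces $K_n$ by $K_n-\mathcal L_0W_n$. Accordingly, $W_n$ is taken as the zero-average solution of

$$\mathcal L_0W_n=K_n-\langle K_n\rangle. \tag{10}$$

It is found by turning each $\cos(2k\theta+jf)$ with $2k+j\ne0$ into $\sin(2k\theta+jf)/(2k+j)$.

At the first order $\langle U\rangle=A$, and

$$W_1=A\zeta-B\Big[\Big(\frac12+\frac23\xi\Big)\sin2\theta-\frac13\zeta\cos2\theta\Big],$$

which has the familiar form of the first generator of the elimination of the parallax.

With $\tilde U=U-A$, one has $K_1(\lambda)=A+(1-\lambda)\tilde U$. The second order therefore becomes $-\frac52U^2+[A+\frac12\tilde U,W_1]$, where

$$\begin{aligned}
[A,W_1]&=\tfrac34DB\big[(1+\tfrac43\xi)\cos2\theta+\tfrac23\zeta\sin2\theta\big],\\
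(\tilde U,W_1)_1&=B\,(1+\tfrac43\xi)\big[\tfrac34D(\xi\cos2\theta+2\zeta\sin2\theta)-(\tfrac32-5B)(1+\xi)\big],\\
(\tilde U,W_1)_2&=-(1-x)(A-B\cos2\theta)(A+\tfrac13B\cos2\theta).
\end{aligned}\tag{11}$$

Its average is $Z_2+Y\cos2g$, with

$$Z_2=-\frac3{16}(1-\sigma)D+\frac3{128}(5\sigma^2+8\sigma-8)\,x,\qquad Y=\frac3{64}Qx,\qquad Q=(14-15\sigma)\sigma .$$

The generator $W_2$ and the third-order average are given in the Appendix. The result is

$$K=\epsilon A+\epsilon^2(Z_2+Y\cos2g)+\epsilon^3\Big[S+\frac{3\sigma x}{1024}(416-768\sigma+315\sigma^2)\cos2g\Big]+\dots, \tag{12}$$

$$S=\frac{510\sigma^3-1209\sigma^2+936\sigma-256}{128}+\frac{2535\sigma^3-4710\sigma^2+2712\sigma-656}{512}\,x .$$

The structure of these first orders is general. *At every step, $K_n$ and $W_n$ are polynomials of degree at most $n$ in $(z,\bar z)$, and are even and of degree at most $2n$ in $(w,\bar w)$. Moreover, $K_n$ is a cosine sum and $W_n$ a sine sum, both with rational coefficients.*

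Indeed, this holds for Eq. (5), and Eq. (10) introduces no new monomials. In Eq. (9), products and brackets add orders and at most add degrees. They preserve evenness and rationality, and the bracket of a cosine sum with a sine sum is a cosine sum. The statement follows by induction.

The terms can now be counted. There are $\frac12(n+1)(n+2)$ admissible monomials in $(z,\bar z)$ and $(n+1)^2$ in $(w,\bar w)$. With $m=\lfloor n/2\rfloor$, the products that belong to the kernel of $\mathcal L_0$ are $x^j\sigma^l\exp(2ikg)$, with $|k|\le j\le m$ and $|k|\le l\le n$. The others are paired by conjugation, and each pair gives one sine. Hence

$$\#W_n\le\frac{(n+1)^3(n+2)}4-\frac12\sum_{k=-m}^m(m+1-|k|)(n+1-|k|), \tag{13}$$

which gives 5, 22, 73 and 169 for $n=1,\dots,4$.

## 3 The elimination of the perigee

The series $K$ now depends on the angles only through $g$. Take $b=\epsilon^nV_n(x,\sigma,g)$, so that $\mathcal L_0b=0$ and no short-period term reappears.

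Since $A$ depends only on $\sigma$, one has $(A,V_n)_2=0$ and $(A,V_n)_1=-\frac34D\,\partial_gV_n$. The first order to be modified is thus $n+1$, and it is freed from $g$ by

$$Z_{n+1}=\frac1{2\pi}\int_0^{2\pi}K_{n+1}\,dg,\qquad V_n=\frac4{3D}\int(K_{n+1}-Z_{n+1})\,dg, \tag{14}$$

where the primitive has zero average. From Eq. (12), $Z_1=A$ and

$$V_1=v\sin2g,\qquad v=\frac{Qx}{32D}.$$

This has the form of the integration "constant" of Alfriend and Coffey (1984). In the classical algorithm that function generates terms in the true anomaly at all later orders. Here it generates none.

### 3.1 Second order

Write $\nabla=\mathcal D-\mathcal E$, so that $[a,b]=a_g\nabla b-b_g\nabla a$ for functions of $g$. Along the flow of $V_1$, $K_2(\lambda)=Z_2+(1-\lambda)Y\cos2g$. The third order of Eq. (12) is therefore increased by

$$[Z_2+\tfrac12Y\cos2g,V_1]=-\tfrac12(Y\nabla v+v\nabla Y)-2v\,\nabla Z_2\cos2g+\tfrac12(Y\nabla v-v\nabla Y)\cos4g .$$

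Differentiation gives

$$\nabla Z_2=\tfrac3{128}\big[2D(48-43\sigma)-(45\sigma^2+36\sigma-56)x\big],\qquad Y\nabla v-v\nabla Y=\frac{26-30\sigma}{D}\,Yv .$$

Then Eq. (14) provides

$$Z_3=S+\frac{3Q^2x}{1024D}+\frac{3Q\,(450\sigma^3-925\sigma^2+590\sigma-112)}{2048D^2}\,x^2, \tag{15}$$

$$V_2=\Big[\frac{Q(45\sigma^2+36\sigma-56)}{1024D^2}x^2-\frac{165\sigma^2-277\sigma+128}{256D}\sigma x\Big]\sin2g+\frac{Q^2(13-15\sigma)}{2048D^3}x^2\sin4g. \tag{16}$$

### 3.2 Higher orders

Treat $y=1/D$ as one more indeterminate, with $\partial_\sigma y=5y^2$. A polynomial is said to be of *type* $(p,q,m)$ if it is a rational combination of terms

$$x^j\sigma^ly^h\cos2kg\quad\text{or}\quad x^j\sigma^ly^h\sin2kg,$$

with

$$0\le k\le j\le p,\qquad k\le l,\qquad l-h\le q,\qquad 0\le h\le m .$$

The conditions $k\le j$ and $k\le l$ say that the term is a polynomial in $z,\bar z,w,\bar w,y$. By Eq. (7), the brackets preserve this property. Furthermore, $\mathcal E$ does not raise $j$, while $\mathcal D$ does not raise $l-h$ and raises $h$ by at most one. Therefore types add under products and under $(\cdot,\cdot)_2$. Under $(\cdot,\cdot)_1$ they add with an extra $(0,0,1)$.

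*Throughout the elimination of the perigee, $K_n$ is of type $(n-1,\,n,\,2n-4)$ for $n\ge2$, and $V_n$ is of type $(n,\,n,\,2n-1)$ for $n\ge1$.*

The assertion on $K$ holds initially by Section 2.3, because $\lfloor n/2\rfloor\le n-1$. Assume that it holds before step $n$. Then Eq. (14) multiplies a polynomial of type $(n,n+1,2n-2)$ by $y$, which gives the type claimed for $V_n$. Equation (9) has three kinds of contributions:

1. The term $K_1$ contributes exactly $Z_{n+1}-K_{n+1}(0)$, at order $n+1$. This has the required type.
2. A bracket of $K_a$, $a\ge2$, with $V_n$ has order $a+n$ and type $(a+n-1,\ a+n,\ 2(a+n)-4)$, as required.
3. Each factor $K_a$ from the expansion of $1/(1+K)$ raises the order by $a$ and the type by at most $(a,a,2a)$, which is allowed.

Integration in $\lambda$, order by order, does not change types. This completes the induction.

After reducing to a common denominator, and in view of the parities, one arrives at

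$$V_n=\frac1{D^{2n-1}}\sum_{k=1}^n\sum_{j=k}^n q_{n,j,k}(\sigma)\,e^{2j}s^{2k}\sin2kg,\qquad \deg q_{n,j,k}\le3n-1-k, \tag{17}$$

$$Z_n=\frac1{D^{2n-4}}\sum_{j=0}^{n-1}p_{n,j}(\sigma)\,e^{2j},\qquad \deg p_{n,j}\le3n-4\quad(n\ge2). \tag{18}$$

In consequence,

$$\#V_n\le\sum_{k=1}^n(n+1-k)(3n-k)=\frac{n(n+1)(4n-1)}3,\qquad \#Z_n\le3n(n-1). \tag{19}$$

Table 1 compares these bounds with the published counts of the Delaunay variables approach. The elimination of the perigee shrinks to about one quarter, and the two eliminations together from 919 to at most 429 terms. The classical approach then requires a third generating function, which is not included in the table. The present one does not. Besides, the fourth-order secular term has at most 36 coefficients instead of 55.

**Table 1** Terms of the expanded generating functions: counts of Lara et al. (2014), and upper bounds from Eqs. (13) and (19).

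| $n$ | Parallax (2014) | $W_n$ | Perigee (2014) | $V_n$ |
|:-:|:-:|:-:|:-:|:-:|
| 1 | 5 | 5 | 2 | 2 |
| 2 | 22 | 22 | 20 | 14 |
| 3 | 73 | 73 | 126 | 44 |
| 4 | 180 | 169 | 491 | 100 |
| **Total, 1–4** | **280** | **269** | **639** | **160** |
| 5 | – | 355 | – | 190 |
| 6 | – | 640 | – | 322 |

Later theories can be compared at the second order, using their printed tables. The long-period generator of Lara (2022) involves 41 non-zero inclination polynomials, whereas Eq. (16) has 3. In the reverse normalization of Lara (2020), the first of the two transformations alone has 49 second-order coefficients after cancelling common factors $D$. Counted in the same way, $W_2$ and $V_2$ together have 33.

### 3.3 The critical inclination divisor

It remains to see whether the power of $D$ in Eq. (18) is really needed. Keep only the coefficients of $D^{-(2n-4)}$ in $K_n$ and of $D^{-(2n-1)}$ in $V_n$, in their Laurent expansions at $D=0$.

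By the type count, neither $(\cdot,\cdot)_2$ nor the part $1-4\epsilon\partial_\epsilon$ of $\mathcal D$ contributes to these coefficients when the bracket involves $K_a$ with $a\ge2$. Thus $\mathcal D$ reduces to $-2\partial_D$. The contribution of $K_1$ is reproduced by $-\frac3{16}D^2$, because $\mathcal DA=\frac34D$. The series $P$ of the most singular terms therefore obeys

$$\partial_\lambda P=-2(P_g\,b_D-b_g\,P_D).$$

Since $Y=\frac3{40}x$ at $D=0$, its initial value is, up to a constant,

$$P=-\tfrac3{16}\,\epsilon\,(D^2-\beta\cos2g),\qquad \beta=\tfrac25\epsilon x .$$

This is the normalization of a pendulum, the classical model of the critical inclination (Garfinkel 1966), by Hamiltonian flows on the cylinder $(g,D)$. Such flows preserve $\oint D\,dg$. Hence the normalized series is $-\frac3{16}\epsilon\,\Lambda(D)$, where $\Lambda$ is found by inverting

$$D=\frac1{2\pi}\int_0^{2\pi}\sqrt{\Lambda+\beta\cos2g}\;dg=\sqrt\Lambda\,\Big(1-\frac{\beta^2}{16\Lambda^2}-\frac{15\beta^4}{1024\Lambda^4}-\dots\Big). \tag{20}$$

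That is, $\Lambda=D^2+\sum_{k\ge1}a_k\beta^{2k}D^{2-4k}$, with $a_1=\frac18$ and $a_2=\frac5{512}$. It follows that

$$\lim_{D\to0}D^{4k-2}Z_{2k+1}=-\frac3{16}\,a_k\Big(\frac{2x}5\Big)^{2k}. \tag{21}$$

For $k=1$ this is $-3x^2/800$, in agreement with Eq. (15). For $k=2$ it is $-3x^4/64000$. So the denominators $D^{n-1}$, which suffice through the fourth order (Lara et al. 2014), must give way to $D^6$ at the fifth.

If only finitely many $a_k$ were non-zero, $D$ would be an algebraic function of $\Lambda$. This is impossible, because the derivative of the integral in Eq. (20) diverges logarithmically as $\Lambda\to|\beta|$. *The exponent $2n-4$ is therefore attained for $n=3$, for $n=5$, and for infinitely many $n$.*

## 4 Analytic perturbation solution

### 4.1 Secular motion and periodic corrections

After both eliminations, $\mathcal F=G(1+Z)-\Gamma$ with $Z=\sum\epsilon^nZ_n$. By Eq. (2), it depends only on $\Gamma$, $G$, $H$ and $E$, which are constant once the series is truncated. Hamilton's equations give

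$$\frac{df}{d\tau}=n_f\equiv1+\frac{\mathcal EZ}{1+Z},\quad \frac{d\theta}{d\tau}=1+\mathcal DZ,\quad \frac{d\nu}{d\tau}=-2c\,Z_\sigma,\quad \frac{dt}{d\tau}=n_f\frac{r^2}{\Gamma}-\frac{2G\Gamma^2}{\mu^2}Z_x .$$

The three angles are thus linear in $\tau$, and

$$r=\frac{\Gamma^2/\mu}{1+e\cos f},\qquad t=t_0+\frac{\Gamma^3}{\mu^2}\int_{f_0}^f\frac{df}{(1+e\cos f)^2}-\frac{2G\Gamma^2Z_x}{\mu^2n_f}\,(f-f_0). \tag{22}$$

The integral is the Keplerian time of flight. No further normalization is needed.

To recover an original variable, apply to it the Lie series $\exp\{\cdot,Gb\}$ of $W_1,W_2,\dots$, and then those of $V_1,V_2,\dots$, and evaluate the result in the mean variables. The inverse transformation reverses the order and the signs. The basic brackets are those of Eq. (8), together with

$$\{\nu,Gb\}=-2c\,b_\sigma,\qquad \{t,Gb\}=-\frac{Gr^2}{\Gamma^2}\big[2(1+\xi)\,b_\xi+\zeta\,b_\zeta\big].$$

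The second one follows from $\partial\Gamma/\partial E=r^2/\Gamma$. The periodic corrections of all orders are therefore free from the equation of the center, from $\sqrt{1-e^2}$, and from divisions by $e$ or $s$.

The usual secular Hamiltonian can be recovered algebraically. For $E<0$, the radial action of Eq. (22) is $\mu/\sqrt{-2E}-\Gamma$. The transformations preserve action integrals, so the mean Delaunay action is $L=G-\Gamma+\mu/\sqrt{-2E}$. With $\eta=G/L$, the relation $\Gamma=G(1+Z)$ becomes

$$E=-\frac{\mu^2}{2L^2}\,\frac1{(1+\eta Z)^2},\qquad x=1-\eta^2\,\frac{(1+Z)^2}{(1+\eta Z)^2}. \tag{23}$$

Expanding, and evaluating the coefficients at $x=1-\eta^2$,

$$\begin{aligned}
-\frac{2L^2E}{\mu^2}={}&1-2\eta A\,\epsilon+(3\eta^2A^2-2\eta Z_2)\,\epsilon^2\\
&+\big[6\eta^2AZ_2-4\eta^3A^3-2\eta Z_3+4\eta^3(1-\eta)A\,\partial_xZ_2\big]\epsilon^3+\dots
\end{aligned}$$

The second order is Brouwer's. The third order equals $\frac{3\eta}{1024D^2}\sum_{k=0}^4\beta_{0,k}\eta^k$, where the five polynomials $\beta_{0,k}$ are those tabulated by Lara (2021). This provides an independent check of Eq. (15).

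At any order $n\ge3$ of this expansion, only $-2\eta Z_n$ can contain the divisor $D^{2n-4}$. The poles in Eq. (21) thus belong to the relation between the energy and the actions, and are not an artifact of the algorithm.

### 4.2 Truncation error

Exponentially small remainders are a standard outcome of optimal truncation (Neishtadt 1984), and stability estimates for satellites have been obtained with computer assistance (Steichen and Giorgilli 1997; De Blasi et al. 2021). Here the polynomial structure allows a direct estimate, which includes the elimination of the perigee and is uniform in the eccentricity.

Let $\mathcal T_N$ be the composition of the flows of $W_1,\dots,W_N,V_1,\dots,V_N$. It transforms $K$ into $\sum_{n\le N}\epsilon^nZ_n+\mathcal R_N$. *There is an absolute constant $C_0$ such that, for all $N\ge1$ and $0<d\le1$,*

$$|\mathcal R_N|+|\partial_f\mathcal R_N|+|\partial_\theta\mathcal R_N|\le\Big(\frac{C_0N|\epsilon|}{d^2}\Big)^{N+1} \tag{24}$$

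*whenever $0\le e\le1$, $|D|\ge d$ and $C_0N|\epsilon|\le d^2$.*

In the proof, $C$ denotes absolute constants that may change from line to line.

*Norms.* Let $\|a\|$ be the sum of the moduli of the coefficients of a polynomial, with weight 2 for each factor $z,\bar z,w,\bar w$ and weight $2/d$ for each factor $y$. This norm is submultiplicative. For a series, set

$$|a|_\rho=\sum_{n=1}^{N+1}n\,\|a_n\|\,\rho^n .$$

By Sections 2.3 and 3.2, all degrees at order $n$ are at most $6n$. A bracket of terms of orders $m$ and $n$ thus has norm at most $Cmn\|a_m\|\|b_n\|/d$. So, if $|K|_\rho\le\frac12$, the bracket terms of Eq. (9) are bounded by $CN|K|_\rho|b|_\rho/d$. The divisor $d$ is absent when $y$ does not occur.

*Short-period elimination.* Let $J$ be the accumulated norm of the terms removed from $K$. It grows linearly in $\lambda$ during each step. Put $M=|K|_\rho+J$, with initial value $M_0$.

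The term $-\mathcal L_0b$ transfers norm from $K$ to $J$ and leaves $M$ unchanged. Moreover $|b|_\rho\le dJ/d\lambda$, because the divisors in Eq. (10) are non-zero integers. Hence $dM\le CNM\,dJ$, and

$$M\le M_0\exp(CNJ)\le M_0\exp(CNM).$$

By continuity, $M\le2M_0$ throughout, provided that $CNM_0\le\frac14$. Equation (5) is analytic in $\epsilon U$, so $M_0\le C\rho$. For $\rho\le1/(CN)$ it follows that

$$|K|_\rho+\sum_n|\epsilon^nW_n|_\rho\le C\rho. \tag{25}$$

Taking $N=n$ shows that the averaged coefficients satisfy $\|K_n\|\le(Cn)^{n-1}$ for $n\ge2$.

*Elimination of the perigee.* Repeat the argument with $M=|K-\epsilon A|_\rho+J$. The transfer to $J$ is now made by the bracket with $\epsilon A$, and the other brackets involve only $K-\epsilon A$. Equation (14) gives $|b|_\rho\le C(\rho d)^{-1}dJ/d\lambda$, and so

$$M\le M_0\exp\frac{CNM}{\rho\,d^2},\qquad M_0\le\sum_{n=2}^{N+1}n\,(Cn)^{n-1}\rho^n\le C\rho^2 .$$

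Choose $\rho=\kappa d^2/N$, with $\kappa$ a small absolute constant. Then $M\le2M_0$, and

$$\sum_{n\le N}|\epsilon^nV_n|_\rho\le C\rho/d. \tag{26}$$

*Remainder.* Scale the initial $G$ to 1. Consider complex initial values with $z,\bar z,w,\bar w$ independent and of modulus at most $\frac32$, and with $|D|\ge d$, $|\Gamma-1|\le\frac1{20}$, $|\epsilon|\le\rho/2$. Consider also the larger region where the four moduli are at most 2, $|D|\ge d/2$, and $G$ and $\Gamma$ lie within $\frac1{10}$ of 1. There $|\epsilon|\le\rho$, and the norms bound the values of the functions.

While the flows stay in the larger region, Eqs. (8), (25) and (26) bound the total displacement of each variable by $C\rho/d^2\le C\kappa$. Since $d\sigma/d\lambda=-2(1-\sigma)b_\theta$, the displacement of $D$ is at most $C\rho/d\le C\kappa d$. For small $\kappa$, the flows therefore never leave that region.

It follows that $\mathcal F\circ\mathcal T_N=1-\Gamma+O(\kappa)$ is holomorphic. By Rouché's theorem it has a single root $\Gamma=1+K$ with $|K|<\frac1{20}$, and this root is holomorphic too. Cauchy's estimate in $\epsilon$ then gives

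$$|\mathcal R_N|\le\tfrac1{10}(2|\epsilon|/\rho)^{N+1}\qquad\text{for }|\epsilon|\le\rho/4 .$$

When $e\le1$, complex shifts of $f$ or $\theta$ of modulus up to $\frac13$ keep the point among the admitted initial values. Each angular derivative is therefore at most three times this bound. This proves Eq. (24), with $C_0=4/\kappa$.

In the true motion, the mean momenta obey $dG/d\tau=-G\,\partial_\theta\mathcal R_N$ and $d\Gamma/d\tau=G\,\partial_f\mathcal R_N$. If $3C_0|\epsilon|\le d^2$, the choice $N=\lfloor d^2/(3C_0|\epsilon|)\rfloor$ bounds both rates by $G\exp[-d^2/(3C_0|\epsilon|)]$.

## 5 Conclusions

Applying Lie transformations to the graph of the energy manifold reduces the main problem to one recurrence between polynomials, which is solvable in closed form at every order. Through the fourth order, the generating function of the elimination of the perigee has about one quarter of the terms of the Delaunay variables approach, or fewer. Its size grows at most like the cube of the order. This saving is not paid for in the other generating functions, since the short-period one is no longer than that of the elimination of the parallax and the Delaunay normalization disappears. The same structure controls the critical inclination divisors and yields an exponentially small remainder.

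Three limitations should be noted. The counts refer to generating functions and do not measure computing time. As in other theories in the extended phase space, evaluation at a prescribed physical time requires solving a time equation that includes the periodic corrections (Lara 2022). Lastly, the constant $C_0$ has not been evaluated, and the uniformity of Eq. (24) as $e\to1$ is not claimed for the time equation.

## Appendix

From Eqs. (10) and (11), the second-order short-period generator is

$$\begin{aligned}
W_2={}&-\frac{15\sigma^2-39\sigma+20}{16}\,e\sin f-\frac{15\sigma^2-72\sigma+40}{256}\,x\sin2f\\
&+\frac\sigma{64}\Big\{3(44-45\sigma)\,e\sin(2\theta-f)+\big[8+6\sigma+(9\sigma-2)x\big]\sin2\theta\\
&\qquad\quad+(55\sigma-36)\,e\sin(2\theta+f)+\tfrac34(25\sigma-18)\,x\sin(2\theta+2f)\Big\}\\
&-\frac{\sigma^2}{512}\Big\{45x\sin(4\theta-2f)+120e\sin(4\theta-f)+(84+51x)\sin4\theta\\
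&\qquad\quad+72e\sin(4\theta+f)+15x\sin(4\theta+2f)\Big\}.
\end{aligned}$$

At the third order, $W_2$ contributes only $[A,W_2]$, whose average vanishes. Integration of Eq. (9) along the flow of $W_1$ gives

$$\langle K_3\rangle=\tfrac{21}2\langle U^3\rangle+\langle[X,W_1]\rangle-\big\langle(\tfrac12A+\tfrac13\tilde U)(\tilde U,W_1)_2\big\rangle,$$

where $X=-\frac52U^2+[\frac12A+\frac13\tilde U,W_1]$. Only the harmonics $2k\theta+jf$ of $X$ with $2k+j=1,2,3$ can contribute. They follow from Eq. (11) and are listed in Table 2.

**Table 2** Relevant harmonics of $X$.

| Argument | Coefficient of the cosine |
|:-:|:--|
| $f$ | $e\,(-\frac54+\frac{23}6B-\frac{65}{18}B^2)$ |
| $2f$ | $x\,(-\frac5{16}+\frac{11}{12}B-\frac{55}{72}B^2)$ |
| $2\theta-f$ | $\frac12eB$ |
| $2\theta$ | $B(-\frac{10}9+\frac{49}{18}B)+xB(-\frac{17}{36}+\frac76B)$ |
| $2\theta+f$ | $5eAB$ |
| $4\theta-2f$ | $-\frac5{16}xB^2$ |
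| $4\theta-f$ | $-\frac54eB^2$ |

If $2k+j=2k'+j'>0$, the average of $[a\cos(2k\theta+jf),\,b\sin(2k'\theta+j'f)]$ is

$$-\tfrac12\big[a\,(2k\mathcal D+j\mathcal E)b+b\,(2k'\mathcal D+j'\mathcal E)a\big]\cos2(k-k')g .$$

The three contributions are then

$$\begin{aligned}
\tfrac{21}2\langle U^3\rangle={}&\tfrac{21}2(1+\tfrac32x)(A^3+\tfrac32AB^2)-\tfrac{189}8xB(A^2+\tfrac14B^2)\cos2g,\\[1ex]
\langle[X,W_1]\rangle={}&(1-x)\big(-\tfrac58+\tfrac{19}6B-\tfrac{227}{36}B^2+\tfrac{40}9B^3\big)-\tfrac53B+\tfrac{1001}{72}B^2-\tfrac{196}9B^3\\
&+x\big(-\tfrac{29}{24}B+\tfrac{865}{72}B^2-\tfrac{68}3B^3\big)+xB\big(\tfrac{241}{32}-\tfrac{221}8B+\tfrac{1015}{32}B^2\big)\cos2g,
\end{aligned}$$

$$-\big\langle(\tfrac12A+\tfrac13\tilde U)(\tilde U,W_1)_2\big\rangle=(1-x)\,A\,\big(\tfrac12A^2+\tfrac1{36}B^2\big).$$

Their sum is the coefficient of $\epsilon^3$ in Eq. (12).
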